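\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thr}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{defn}[lmm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Orb}[2]{\mathscr{L}_{#1}^{#2}}
\newcommand{\Meas}{\mathscr{M}_{\sigma^2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Sharp Uniqueness Theorems for the Schwarzian Field Theory}
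\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Losev and Wildemann characterised the Schwarzian measure by a change of variables formula, among measures on $\Diff^1(\T)$ with a finite quotient by $\PSL$. We prove that uniqueness already holds if one non-empty open set has finite mass, and that beyond M\"obius invariance the formula is needed for only one diffeomorphism. Uniqueness fails among $\sigma$-finite measures, even on any prescribed set of full Schwarzian measure. On the space of all circle maps of finite energy, which is the natural domain of the formula, we classify all solutions under a weak local finiteness condition. In particular, $C^1$ regularity is automatic for homeomorphisms with almost everywhere positive derivative. Finally, we show that the formula itself follows from locality: the Schwarzian measures are the only non-degenerate, translation-invariant Markov probability measures on $\Diff^1(\T)/\PSL$.
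\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The Schwarzian Field Theory describes the low energy sector of the Sachdev--Ye--Kitaev model and the boundary of Jackiw--Teitelboim gravity \cite{MS,SSS,SW}. Its field is an orientation-preserving reparametrisation $\phi$ of $\T=\R/\Z$, and its formal weight is the case $\alpha=\pi$ of
\[
\exp\Big\{\frac1{\sigma^2}\int_\T\big[\Schw_\phi+2\alpha^2\phi'^{\,2}\big]\dd\tau\Big\}\prod_{\tau\in\T}\frac{\dd\phi(\tau)}{\phi'(\tau)},
\qquad \Schw_\phi=(\log\phi')''-\tfrac12\big((\log\phi')'\big)^2 .
\]
Other values of $\alpha^2\in\R$ correspond to other Virasoro coadjoint orbits. Bauerschmidt, Losev and Wildemann \cite{BLW} gave a meaning to this weight through its behaviour under post-composition. For $\psi\in\Diff^3(\T)$ put
\begin{equation}\label{eq:R}
R^\alpha_\psi(\phi)=\exp\Big\{\frac1{\sigma^2}\int_\T\big[\Schw_\psi(\phi(\tau))+2\alpha^2\big(\psi'(\phi(\tau))^2-1\big)\big]\phi'(\tau)^2\dd\tau\Big\}.
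\end{equation}
A Borel measure $m$ satisfies the \emph{change of variables formula} for $\psi$ if
\begin{equation}\label{eq:CV}
m(\psi\circ A)=\int_A R^\alpha_\psi\dd m\qquad\text{for all Borel sets }A.
\end{equation}

There is an explicit solution. Let $\Theta$ be uniform on $\T$, and let $\xi$ be an independent Brownian bridge on $[0,1]$ with variance $\sigma^2$ and $\xi(0)=\xi(1)=0$. Let $\mu_{\sigma^2}$ be the law of
\begin{equation}\label{eq:MS}
\phi(\tau)=\Theta+\frac{\int_0^\tau e^{\xi(t)}\dd t}{\int_0^1e^{\xi(t)}\dd t},
\end{equation}
and set
\[
\dd\Orb{\sigma^2}{\alpha}=\frac{e^{2\alpha^2E/\sigma^2}}{\sqrt{2\pi\sigma^2}}\dd\mu_{\sigma^2},\qquad E(\phi)=\int_\T\phi'(\tau)^2\dd\tau .
\]
By \cite[Theorem 1]{BLW}, the multiples of $\Orb{\sigma^2}{\pi}$ are the only $\PSL$-invariant measures on $\Diff^1(\T)$ that satisfy \eqref{eq:CV} with $\alpha=\pi$ for all $\psi\in\Diff^3(\T)$ and have a \emph{finite} quotient by $\PSL$. The quotient of $\Orb{\sigma^2}{\pi}$ is the Schwarzian measure $\Meas$, of mass $\mathcal Z(\sigma^2)=(2\pi/\sigma^2)^{3/2}e^{2\pi^2/\sigma^2}$. For general $\alpha$, uniqueness is proved in \cite[Theorem 2]{BLW} among Radon measures that are \emph{regular}, meaning that $\int e^{-cE}\dd m<\infty$ for some $c$.

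This characterisation has three inputs: global integrability, the $C^1$ regularity of the field, and the explicit density \eqref{eq:R} for every $\psi$. We determine how much of each is needed.

\subsection{Uniqueness without integrability}

Throughout, $\sigma^2>0$ and $\alpha^2\in\R$ are arbitrary.

\begin{thr}\label{thm:unique}
Let $\Gamma\subset\Diff^3(\T)$ generate a dense subgroup of $\Diff^3(\T)$. Let $m$ be a Borel measure on $\Diff^1(\T)$ that satisfies \eqref{eq:CV} for all $\psi\in\Gamma$. If some non-empty open set has finite measure, then $m=c\,\Orb{\sigma^2}{\alpha}$ for some $c\in[0,\infty)$.

One may take $\Gamma=\PSL\cup\{\psi_0\}$ for any $\psi_0\in\Diff^\infty(\T)\setminus\PSL$.
\end{thr}

Thus every orbital measure in the sense of \cite{BLW} is regular. For $\alpha=\pi$, the formula for $\psi\in\PSL$ just says that $m$ is M\"obius invariant. So a locally finite M\"obius invariant measure that transforms correctly under one further smooth diffeomorphism has the finite quotient $c\Meas$.

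One would like to drop the open set as well, or to replace it by a property of the sample paths. Neither is possible.

\begin{thr}\label{thm:exotic}
Let $B\subset\Diff^1(\T)$ be any Borel set with $\mu_{\sigma^2}(B)=1$. There are continuum many mutually singular, non-zero, $\sigma$-finite measures carried by $B$ that satisfy \eqref{eq:CV} for all $\psi\in\Diff^3(\T)$. They can be chosen singular to $\Orb{\sigma^2}{\alpha}$ and invariant under the translations $\phi\mapsto\phi(\cdot+\theta)$.
\end{thr}

\subsection{From diffeomorphisms to maps of finite energy}

Let $\cH=H^1(\T;\T)$ be the Polish space of absolutely continuous maps $\phi\colon\T\to\T$ with $E(\phi)<\infty$. These are exactly the absolutely continuous maps for which all the integrals in \eqref{eq:R} converge absolutely. They need not be monotone and may have any degree.

\begin{defn}
A Borel measure $m$ on $\cH$ is \emph{tame} if there are countably many Borel sets $A_j$ covering $\cH$ up to a null set, neighbourhoods $V_j$ of the identity in $\Diff^1(\T)$, and Borel sets $C_j\supset V_j\circ A_j$ with $m(C_j)<\infty$.

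A non-constant map $h\in\cH$ with $h(0)=0$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\int_\T f(h(\tau))\,h'(\tau)^2\dd\tau=E(h)\int_\T f(s)\dd s\qquad\text{for all }f\in C(\T).
\end{equation}
We write $\cB$ for the Borel set of balanced maps.
\end{defn}

Since composition is continuous, every locally finite measure on $\cH$ is tame, and so is every locally finite measure on $\Diff^1(\T)$.

\begin{thr}\label{thm:class}
The tame measures on $\cH$ that satisfy \eqref{eq:CV} for all $\psi\in\Diff^\infty(\T)$ are exactly those given by
\begin{equation}\label{eq:mixture}
\int F\dd m=\int_{\cB}\int_{\Diff^1(\T)}F(\chi\circ h)\dd\Orb{\sigma^2/E(h)}{\alpha}(\chi)\dd\nu(h),
\end{equation}
with $\nu$ a $\sigma$-finite measure on $\cB$. The measure $\nu$ is determined by $m$. If $m$-almost every $\phi$ is a homeomorphism with $\phi'>0$ almost everywhere, then $m=c\,\Orb{\sigma^2}{\alpha}$.
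\end{thr}

In the last statement, continuity of $\phi'$ and of $1/\phi'$ is a conclusion. The assumption $\phi'>0$ cannot be omitted. Indeed, let $A\subset\T$ have measure $|A|<1$ and meet every arc in positive measure. Then $h'=\one_A/|A|$ defines a balanced homeomorphism, and $\nu=\delta_h$ gives a different solution that is carried by homeomorphisms.

\subsection{Characterisation by the Markov property}

Our last result assumes no formula. Write $\cQ=\Diff^1(\T)/\PSL$. For distinct $s,t\in\T$, the \emph{lambda length}
\[
\lambda_{st}(\phi)=\frac{|\sin\pi(\phi(t)-\phi(s))|}{\pi\sqrt{\phi'(s)\phi'(t)}}
\]
is a function on $\cQ$. It is the reciprocal of the cross-ratio observable of \cite{BLW,LosevCorr}. For a closed arc $I$, let $\mathcal F_I$ be the $\sigma$-algebra generated by the $\lambda_{st}$ with $s,t\in I$.

\begin{defn}
A probability measure on $\cQ$ is \emph{Markov} if, for all $s\neq t$, the $\sigma$-algebras $\mathcal F_{[s,t]}$ and $\mathcal F_{[t,s]}$ of the two arcs joining $s$ and $t$ are conditionally independent given $\lambda_{st}$. It is \emph{non-degenerate} if, for all distinct $r,s,t$, the law of $(\lambda_{rs},\lambda_{st},\lambda_{tr})$ is equivalent to Lebesgue measure on $(0,\infty)^3$.
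\end{defn}

\begin{thr}\label{thm:markov}
The non-degenerate Markov probability measures on $\cQ$ are exactly the laws of $[\phi\circ h]$, where $[\phi]$ has law $\Meas/\mathcal Z(\sigma^2)$ for some $\sigma^2>0$ and $h\in\Diff^1(\T)$ is deterministic. The translation-invariant ones are exactly the measures $\Meas/\mathcal Z(\sigma^2)$.
\end{thr}

These time changes are the theories with a background metric from \cite[Theorem 5]{BLW}, where the metric is now only continuous. Non-degeneracy holds whenever the lift to $\Diff^1(\T)$ is quasi-invariant under $\Diff^\infty(\T)$, whatever the density may be (Section~\ref{sec:isMarkov}). Some such assumption is necessary, because point masses are Markov. We do not classify the degenerate Markov measures.

\subsection{Related probabilistic literature}

Measures of the form \eqref{eq:MS} go back to Shavgulidze \cite{Sha} and the Malliavins \cite{MM}, and were applied to the Schwarzian theory by Belokurov and Shavgulidze \cite{BS}. The closest earlier result is the uniqueness theorem of \cite{BLW}. Its proof computes Laplace transforms and therefore needs global integrability. Losev \cite{LosevCorr} computed the non-crossing correlation functions and showed that they also determine the measure. Further developments include \cite{LosevLDP,LosevHT,GS,Xiao}. We know of no earlier weakening of the hypotheses of \cite{BLW}.

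From \cite{BLW} we take the idea of pinning the field and then composing with maps whose second derivative jumps at the pin. We pin values and derivatives at many points. The averaging argument that follows is an instance of Vershik's ergodic method \cite{Ver}. The averaging kernels involve generalised inverse Gaussian laws, whose relation to exponential functionals of Brownian motion is due to Matsumoto and Yor \cite{MY}; see \cite{Her} for a discrete version. The measures in Theorem~\ref{thm:exotic} adapt the classical construction of $\sigma$-finite infinite products, see \cite{Hill}.

Lambda lengths and their Ptolemy relation are due to Penner \cite{Pen}. The polygon weights in Proposition~\ref{prop:polygon} are the exponential volume forms of Goncharov and Sun, who relate them to the Schwarzian theory and prove gluing formulas \cite{GS}. The Markov property of $\Meas$ is in line with those formulas and with \cite{LosevCorr}, so the content of Theorem~\ref{thm:markov} is the converse. It is in the spirit of the characterisations of Letac--Weso{\l}owski \cite{LW} and Curien--Werner \cite{CW}.

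\subsection{Preliminaries and notation}

We abbreviate $\Diff^k=\Diff^k(\T)$, the group of orientation-preserving $C^k$ diffeomorphisms. It is a Polish group, and \eqref{eq:MS} is a homeomorphism $(\Theta,\xi)\mapsto\phi$ onto $\Diff^1$. The group $\PSL$ acts on $\T$ by the M\"obius transformations of the unit circle. We use two results of \cite{BLW}, and do not use its uniqueness theorems.
\begin{itemize}
\item[(B1)] The measure $\mu_{\sigma^2}$ satisfies \eqref{eq:CV} with $\alpha=0$ for all $\psi\in\Diff^3$ \cite[Theorem 4]{BLW}.
\item[(B2)] There is a unique Borel measure $\Meas$ on the Polish space $\cQ$ such that $\int F\dd\Orb{\sigma^2}{\pi}=\iint F(M\circ\phi)\dd M\dd\Meas([\phi])$ for $F\ge0$, where $\dd M$ is Haar measure on $\PSL$. It is finite \cite[Section 3]{BLW}.
\end{itemize}

Write $R_\psi=R_\psi^0$. Since $R^\alpha_\psi(\phi)=R_\psi(\phi)\exp\{2\alpha^2(E(\psi\circ\phi)-E(\phi))/\sigma^2\}$, multiplication by $e^{-2\alpha^2E/\sigma^2}$ turns solutions for $\alpha$ into solutions for $0$, and conversely. It preserves $\sigma$-finiteness and the existence of an open set of finite mass. It also preserves tameness, as one sees by intersecting the $A_j$ with the sets $\{E\le k\}$ and shrinking the $V_j$. \emph{We therefore take $\alpha=0$ in the proofs of Theorems~\ref{thm:unique}--\ref{thm:class}.}

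With $\psi_*$ denoting push-forward under $\phi\mapsto\psi\circ\phi$, the formula \eqref{eq:CV} reads $m=\psi_*(R_\psi m)$. The chain rule for $\Schw$ gives
\begin{equation}\label{eq:cocycle}
R_{\psi_1\circ\psi_2}(\phi)=R_{\psi_1}(\psi_2\circ\phi)\,R_{\psi_2}(\phi),
\end{equation}
so the $\psi$ for which a given $m$ satisfies \eqref{eq:CV} form a group.

For $\phi\in\cH$ define the \emph{energy density} $u_\phi(s)=\sum_{\tau\in\phi^{-1}(s)}|\phi'(\tau)|$, with $\phi'=0$ at points where $\phi$ is not differentiable. By the area formula, $u_\phi(s)\dd s$ is the image of $\phi'(\tau)^2\dd\tau$ under $\phi$. Hence
\begin{equation}\label{eq:Ru}
R_\psi(\phi)=\exp\Big\{\frac1{\sigma^2}\int_\T u_\phi\,\Schw_\psi\Big\}.
\end{equation}
On $\Diff^1$ we have $u_\phi=\phi'\circ\phi^{-1}$, and $\phi\mapsto u_\phi\in C(\T)$ is continuous.

\section{Uniqueness of orbital measures}\label{sec:unique}

In this section we prove Theorem~\ref{thm:unique}, and $m\ne0$ is as in its statement. We construct probability kernels that preserve $m$ and that converge to $\mu_{\sigma^2}$ from \emph{every} starting point. Finiteness of $m$ then follows from Fatou's lemma.

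\subsection{Extension of the change of variables formula}

Let $\cG$ be the set of $\psi\in\Diff^1$ for which $g=\log\psi'$ is Lipschitz and $g'$ has bounded variation. For such $\psi$, the Schwarzian $\Schw_\psi=g''-\frac12g'^2$ is a finite signed measure, and \eqref{eq:Ru} defines a continuous function $R_\psi$ on $\Diff^1$.

\begin{lmm}\label{lem:extend}
The measure $m$ is locally finite, and $m=\psi_*(R_\psi m)$ for all $\psi\in\cG$.
\end{lmm}

\begin{proof}
We may assume that $\Gamma$ is a group. Let $U_0$ be a non-empty open set of finite measure. Given $\phi$, choose $\psi\in\Gamma$ with $\psi^{-1}\circ\phi\in U_0$, and a neighbourhood $U\subset U_0$ of this point on which $R_\psi$ is bounded. By \eqref{eq:CV}, $\psi\circ U$ is a neighbourhood of $\phi$ of finite measure.

Now let $\psi\in\cG$. Mollify $\log\psi'$, normalise, and approximate the result in $C^3$ by elements of $\Gamma$. This gives $\psi_k\in\Gamma$ such that $\psi_k\to\psi$ in $\Diff^1$ and $\Schw_{\psi_k}\to\Schw_\psi$ weakly, with bounded total variation. Thus $R_{\psi_k}\to R_\psi$ pointwise.

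Given $\phi_0$, choose a neighbourhood $U'$ of $\psi^{-1}\circ\phi_0$ of finite measure on which the $R_{\psi_k}$ are uniformly bounded. Choose an open $U\ni\phi_0$ of finite measure with $\psi_k^{-1}\circ U\subset U'$ for large $k$. For bounded continuous $F\ge0$ vanishing outside $U$, dominated convergence gives
\[
\int F\dd m=\int F(\psi_k\circ\phi)R_{\psi_k}(\phi)\dd m\longrightarrow\int F(\psi\circ\phi)R_\psi(\phi)\dd m .
\]
So $m$ and $\psi_*(R_\psi m)$ agree on $U$. Countably many such sets cover $\Diff^1$.
\end{proof}

\subsection{Pinning values and derivatives}

Fix $n\ge2$ and cyclically ordered times $\tau_i\in\T$, $i\in\Z/n\Z$. Let $\cJ$ be the manifold of all $z=(y_i,x_i)_i$, with $y_i\in\T$ distinct and cyclically ordered and $x_i\in\R$. Put
\[
J\phi=\big(\phi(\tau_i),\log\phi'(\tau_i)\big)_i,\qquad \psi z=\big(\psi(y_i),x_i+\log\psi'(y_i)\big)_i,\qquad \dd z=\prod_ie^{-x_i}\dd y_i\dd x_i .
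\]
Then $J(\psi\circ\phi)=\psi J\phi$. Each $\psi\in\cG$ acts on $\cJ$ by a locally bi-Lipschitz homeomorphism that preserves $\dd z$, and $\Diff^\infty$ acts transitively. We write $|B|$ for the $\dd z$-measure of $B\subset\cJ$.

\begin{lmm}\label{lem:qi}
A non-zero finite measure $\nu$ on $\cJ$ that is quasi-invariant under $\Diff^\infty$ is equivalent to $\dd z$.
\end{lmm}

\begin{proof}
By transitivity, $\nu$ has full support. Fix $z_0=(y_i,x_i)_i$. For $t=(a_i,b_i)_i$ in a small ball about $0\in\R^{2n}$, choose $\psi_t\in\Diff^\infty$ equal to $y\mapsto y_i+a_i+e^{b_i}(y-y_i)$ on a fixed neighbourhood of each $y_i$. For $z$ in a small open $O\ni z_0$, the map $t\mapsto\psi_tz$ is a diffeomorphism onto a set containing $O$. For compact $N\subset O$,
\[
\int\nu(O\cap\psi_t^{-1}N)\dd t=\int_O\mathrm{Leb}\{t:\psi_tz\in N\}\dd\nu(z).
\]
The left-hand side vanishes if and only if $\nu(N)=0$. The right-hand side vanishes if and only if $|N|=0$.
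\end{proof}

We shall let $\psi$ depend on $z$, so we need conditional measures that transform correctly at every point.

\begin{prp}\label{prop:pin}
There are locally finite measures $m_z$ carried by $J^{-1}(z)$ such that $m=\int m_z\dd z$ and
\begin{equation}\label{eq:cov}
m_{\psi z}=\psi_*(R_\psi m_z)\qquad\text{for all }z\in\cJ\text{ and all }\psi\in\cG .
\end{equation}
\end{prp}

\begin{proof}
By local finiteness there is a continuous $G>0$ with $\int G\dd m<\infty$. Lemma~\ref{lem:qi} applies to $J_*(Gm)$. The disintegration theorem therefore gives $m=\int\tilde m_z\dd z$, with $\tilde m_z$ carried by $J^{-1}(z)$.

Say that $\nu_k\to\nu$ \emph{locally} if every point has an open neighbourhood $U$, with $\nu(U)<\infty$, such that $\int F\dd\nu_k\to\int F\dd\nu$ for all bounded continuous $F\ge0$ vanishing outside $U$. Such limits are unique. They are preserved by $\nu\mapsto\psi_*(R_\psi\nu)$, because $R_\psi$ is continuous. Say that Borel sets $B_k\subset\cJ$ \emph{shrink nicely} to $z$ if they lie in balls about $z$ of radii $r_k\to0$ and $\inf_k|B_k|r_k^{-2n}>0$. Call $z$ \emph{good} if there is a measure $m_z$ such that
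\[
|B_k|^{-1}\,m|_{J^{-1}B_k}\to m_z\quad\text{locally, for every sequence $B_k$ shrinking nicely to $z$.}
\]

Take countably many bounded continuous functions $F_j$ that determine weak convergence of finite measures on $\Diff^1$. At a common Lebesgue point of the functions $z\mapsto\int F_jG\dd\tilde m_z$, the measures $|B_k|^{-1}Gm|_{J^{-1}B_k}$ converge weakly to $G\tilde m_z$. Hence almost every $z$ is good, with $m_z=\tilde m_z$.

Let $z$ be good and $\psi\in\cG$. If $B_k$ shrinks nicely to $\psi z$, then $\psi^{-1}B_k$ shrinks nicely to $z$ and has the same measure. By Lemma~\ref{lem:extend},
\[
m|_{J^{-1}B_k}=\psi_*\big(R_\psi\, m|_{J^{-1}\psi^{-1}B_k}\big).
\]
So $\psi z$ is good and \eqref{eq:cov} holds. By transitivity, every $z$ is good and $m_z$ is carried by $J^{-1}(z)$.
\end{proof}

\subsection{Resampling by piecewise M\"obius maps}\label{sec:resample}

For $z\in\cJ$ let $d_i$ be the length of the arc $[y_i,y_{i+1}]$, and put
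\begin{equation}\label{eq:H}
\ell_i=d_i\,e^{-(x_i+x_{i+1})/2},\qquad \eta_i=x_{i+1}-x_i,\qquad H=\frac4{\sigma^2}\sum_i\frac{\cosh(\eta_i/2)-1}{\ell_i}.
\end{equation}
Then $y_0\in\T$, $\ell\in(0,\infty)^n$ and $\eta\in\{\sum_i\eta_i=0\}$ are global coordinates on $\cJ$, since $x_0$ is determined by $\sum_id_i=1$. In these coordinates
\begin{equation}\label{eq:jac}
\dd z=\dd y_0\dd\ell\dd\eta,\qquad\text{where }\dd\eta=\dd\eta_0\cdots\dd\eta_{n-2}.
\end{equation}
To see this, first leave $D=\sum_id_i$ unconstrained. Then $\prod_ie^{-x_i}\dd d_i\dd x_i=\dd\ell\dd\eta\dd x_0$, and $\dd x_0=\dd D/D$ at fixed $(\ell,\eta)$. Now restrict to $D=1$.

Let $z,\tilde z\in\cJ$ have the same $\ell$. Let $w$ be the function on $\T$ that is affine on each arc $[y_i,y_{i+1}]$ and takes the values $w_i=e^{(x_i-\tilde x_i)/2}$ at $y_i$. Define
\[
\psi_{z,\tilde z}(y)=\tilde y_0+\int_{y_0}^yw(s)^{-2}\dd s .
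\]

\begin{lmm}\label{lem:mobius}
We have $\psi_{z,\tilde z}\in\cG$ and $\psi_{z,\tilde z}z=\tilde z$. On $J^{-1}(z)$, the function $R_{\psi_{z,\tilde z}}$ equals the constant $e^{H(z)-H(\tilde z)}$.
\end{lmm}

\begin{proof}
The integral of $w^{-2}$ over $[y_i,y_{i+1}]$ is $d_i/(w_iw_{i+1})=\tilde d_i$. This gives the first two claims. The Schwarzian of $\psi_{z,\tilde z}$ is $-2w''/w$, a combination of point masses at the $y_i$. If $J\phi=z$, then $u_\phi(y_i)=e^{x_i}$. Summing by parts and using $w_{i+1}/w_i=e^{(\eta_i-\tilde\eta_i)/2}$, we obtain
\[
\sigma^2\log R_{\psi_{z,\tilde z}}(\phi)
=2\sum_i\frac{w_{i+1}-w_i}{d_i}\Big(\frac{e^{x_{i+1}}}{w_{i+1}}-\frac{e^{x_i}}{w_i}\Big)
=\sum_i\frac4{\ell_i}\Big(\cosh\frac{\eta_i}2-\cosh\frac{\tilde\eta_i}2\Big).\qedhere
\]
\end{proof}

Now take $\tau_i=i/n$. Define a probability kernel on $\Diff^1$ by
\[
P_nF(\phi)=\frac1{Z(\ell)}\int F(\psi_{z,\tilde z}\circ\phi)\,e^{-H(\tilde z)}\dd\tilde y_0\dd\tilde\eta,
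\]
where $z=J\phi=(y_0,\ell,\eta)$, $\tilde z=(\tilde y_0,\ell,\tilde\eta)$, and $Z(\ell)<\infty$ is the normalising constant.

\begin{prp}\label{prop:inv}
For all Borel $F\ge0$ we have $\int P_nF\dd m=\int F\dd m$.
\end{prp}

\begin{proof}
By \eqref{eq:cov} and Lemma~\ref{lem:mobius},
\[
e^{-H(\tilde z)}\int F(\psi_{z,\tilde z}\circ\phi)\dd m_z(\phi)=e^{-H(z)}\int F\dd m_{\tilde z}.
\]
Integrate against $Z(\ell)^{-1}\dd\ell\dd y_0\dd\eta\dd\tilde y_0\dd\tilde\eta$ and use \eqref{eq:jac}.
\end{proof}

The limit of $P_n$ is identified by the next lemma, which will be used again in Section~\ref{sec:markov}.

\begin{lmm}\label{lem:clt}
Let $b\in\R$, and let $\ell=\ell^{(n)}\in(0,\infty)^n$ satisfy $\max_i\ell_i\to0$ and $\sum_i\ell_i\to T\in(0,\infty)$. Consider the following two laws on $\{\eta\in\R^n:\sum_i\eta_i=b\}$. The first has density proportional to $e^{-H}$, with $H$ as in \eqref{eq:H}. The second is the law of the increments, over consecutive intervals of lengths $\ell_i$, of a Brownian bridge from $0$ to $b$ with variance $\sigma^2$ and duration $\sum_i\ell_i$. Their total variation distance tends to $0$.
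\end{lmm}

\begin{proof}
The density of the first law with respect to the second is proportional to $e^{-\Xi}$, where
\[
\Xi=\frac4{\sigma^2}\sum_i\frac{\cosh(\eta_i/2)-1-\eta_i^2/8}{\ell_i}\ge0 .
\]
Under the second law we can write $\eta_i=\sigma\sqrt{\ell_i}N_i+\ell_iY$, with independent standard Gaussians $N_i$ and with $Y=(b-\sigma\sum_j\sqrt{\ell_j}N_j)/\sum_j\ell_j$ bounded in probability. By Chebyshev's and Minkowski's inequalities,
\[
\sum_i\frac{\eta_i^4}{\ell_i}=\sum_i\ell_i\big(\sigma N_i+\sqrt{\ell_i}\,Y\big)^4\to3\sigma^4T\qquad\text{in probability}.
\]
In particular $\max_i|\eta_i|\to0$, and Taylor expansion gives $\Xi\to\sigma^2T/32$ in probability. Since $e^{-\Xi}\le1$, the normalised density tends to $1$ in $L^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\emph{Uniqueness.} Fix $\phi\in\Diff^1$, and let $\omega$ be the modulus of continuity of $\log\phi'$. For $z=J\phi$ we have $n\ell_i\to1$ uniformly in $i$. Let $\tilde\phi=\psi_{z,\tilde z}\circ\phi$ have law $P_n(\phi,\cdot)$. Then $\tilde\phi(0)$ is uniform and independent of $\tilde\eta$. Since $w$ is monotone on $[y_i,y_{i+1}]$,
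\[
|\log\tilde\phi'(\tau)-\tilde x_i|\le|\tilde\eta_i|+2\omega(1/n)\qquad\text{for }\tau\in[\tau_i,\tau_{i+1}].
\]
By Lemma~\ref{lem:clt}, the pair $(\tilde\phi(0),\log\tilde\phi'-\log\tilde\phi'(0))$ converges in law to $(\Theta,\xi)$ in the uniform topology. That is, $P_n(\phi,\cdot)\to\mu_{\sigma^2}$ weakly, for every $\phi$.

Let $U$ be a non-empty open set of finite measure. By Proposition~\ref{prop:inv} and Fatou's lemma,
\[
m(U)\ge\int\liminf_nP_n(\phi,U)\dd m(\phi)\ge\mu_{\sigma^2}(U)\,m(\Diff^1).
\]
Since $\mu_{\sigma^2}$ has full support, $m$ is finite. For bounded continuous $F\ge0$, dominated convergence in Proposition~\ref{prop:inv} now gives $\int F\dd m=m(\Diff^1)\int F\dd\mu_{\sigma^2}$.

\smallskip
\emph{One diffeomorphism suffices.} Let $G$ be the closure in $\Diff^3$ of the group generated by $\PSL$ and $\psi_0$. Let $\mathfrak g$ be the set of smooth vector fields whose flow lies in $G$. This set is closed in $C^\infty$, and it is a linear space by the Lie--Trotter product formula. It is invariant under push-forward by $\PSL$ and by $\psi_0$. Its complexification $\mathfrak g_{\mathbb C}$ contains $e_0$ and $e_{\pm1}$, where $e_k=e^{2\pi ik\tau}\partial_\tau$.

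Consider $v=(\psi_0)_*e_0\in\mathfrak g$, a positive field whose flow has period one. If $v$ were in the span of $e_0,e_{\pm1}$, it would equal $M_*e_0$ for some $M\in\PSL$. Then $M^{-1}\circ\psi_0$ would be a rotation, which is excluded. So $v$ has a non-zero Fourier coefficient at some $k\ge2$, and averaging over rotations gives $e_{\pm k}\in\mathfrak g_{\mathbb C}$. Moreover, $\mathfrak g_{\mathbb C}$ is stable under brackets with $e_{\pm1}$, and $[e_{\pm1},e_j]=2\pi i(j\mp1)e_{j\pm1}$. Hence it contains every $e_j$, and $\mathfrak g$ contains every smooth field. Each element of $\Diff^\infty$ is the time-one map of a time-dependent smooth field, and so is a limit of products of flows. Therefore $G=\Diff^3$.\qed

\medskip
Since \eqref{eq:CV} is preserved by the translations $\phi\mapsto\phi(\cdot+\theta)$, the theorem and (B1) also recover the translation invariance of $\mu_{\sigma^2}$, $\Orb{\sigma^2}{\alpha}$ and $\Meas$.

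\section{Construction of singular solutions}\label{sec:exotic}

In this section we prove Theorem~\ref{thm:exotic}. We constrain a sparse sequence of Fourier coefficients of $\log\phi'$. Post-composition changes these coefficients by summable amounts, so it almost surely preserves all but finitely many of the constraints.

\subsection{Definition of the measures}

Write $\mu=\mu_{\sigma^2}$. Let $\cX$ be the set of $\phi\in\Diff^1$ for which $\log\phi'$ lies in the closure of $C^\infty(\T)$ in $C^{1/4}(\T)$. With the topology of $(\phi(0),\log\phi')\in\T\times C^{1/4}(\T)$, it is a Polish space of full $\mu$-measure on which each $\psi\in\Diff^3$ acts continuously. Its Borel sets are those inherited from $\Diff^1$. For $n\ge1$ set
\[
X_n(\phi)=\frac{2\pi n}{\sigma}\Big|\int_\T e^{-2\pi in\tau}\log\phi'(\tau)\dd\tau\Big| .
\]
Under $\mu$ these Fourier coefficients are independent complex Gaussians, and $X_n^2$ is a standard exponential. Let $a=\sqrt{\log2}$ be the median of $X_n$, and put $D_0=[0,a]$, $D_1=[a,\infty)$.

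Let $n_j$ be positive integers with $n_{j+1}\ge2n_j$, to be chosen below. For $\omega\in\{0,1\}^{\N}$ and $0\le N\le k$ define probability measures
\[
\mu^\omega_{N,k}=\Big(\prod_{N<j\le k}f_j\Big)\mu,\qquad f_j=2\cdot\one\{X_{n_j}\in D_{\omega_j}\}.
\]
For fixed $N$ and $\omega$ they can be coupled as follows. Start from a sample of $\mu$, and replace its coefficients at frequencies $\pm n_{N+1},\pm n_{N+2},\dots$ in turn by independent conditioned copies. Modulo constants, the $j$-th step changes $\log\phi'$ by a function of expected $C^{1/4}$ norm $O(n_j^{-3/4})$. So the resulting $\phi_k\sim\mu^\omega_{N,k}$ converge almost surely in $\cX$ to a limit $\phi_\infty$, and
\begin{equation}\label{eq:couple}
X_{n_j}(\phi_k)=X_{n_j}(\phi_\infty)\qquad\text{for }j\le k.
\end{equation}

Let $\mu^\omega_N$ be the law of $\phi_\infty$. It is carried by $\Omega_N=\{X_{n_j}\in D_{\omega_j}\text{ for all }j>N\}$, and $\mu_N^\omega=f_{N+1}\mu^\omega_{N+1}$. Hence there is a $\sigma$-finite measure $m^\omega$, carried by the increasing union $\bigcup_N\Omega_N$, with
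\[
m^\omega|_{\Omega_N}=2^N\mu^\omega_N .
\]
It is translation invariant, because $\mu$ and the $X_n$ are. For $m^\omega$-almost every $\phi$ we have $\one\{X_{n_j}>a\}=\omega_j$ for all large $j$. Thus $m^\omega$ is singular to $\mu$. It is also singular to $m^{\omega'}$ whenever $\omega$ and $\omega'$ differ in infinitely many places, which gives continuum many mutually singular measures.

\subsection{Proof of Theorem~\ref{thm:exotic}}

\emph{The change of variables formula.} Fix $\psi\in\Diff^3$ and $L>0$, and let $O_L=\{\|\log\phi'\|_{C^{1/4}}<L\}$. On this open set, the derivative of $\log\psi'\circ\phi$ is bounded in $C^{1/4}$. Therefore
\[
|X_{n_j}(\psi\circ\phi)-X_{n_j}(\phi)|\le\varepsilon_j:=C(\psi,L)\,n_j^{-1/4}\qquad\text{for }\phi\in O_L.
\]
Let $Q_{N,k}=\{|X_{n_j}-a|>\varepsilon_j\text{ for }N<j\le k\}$ and $Q_N=\bigcap_kQ_{N,k}$. On $O_L\cap Q_{N,k}$ we have $f_j(\psi\circ\phi)=f_j(\phi)$ for $N<j\le k$. So (B1) gives, for bounded continuous $F\ge0$ on $\cX$,
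\[
\int F\dd\mu^\omega_{N,k}\ge\int_{O_L\cap Q_{N,k}}F(\psi\circ\phi)R_\psi(\phi)\dd\mu^\omega_{N,k}.
\]
Let $k\to\infty$ in the coupling. By \eqref{eq:couple} and Fatou's lemma,
\[
\int F\dd\mu^\omega_N\ge\int_{O_L\cap Q_N}F(\psi\circ\phi)R_\psi(\phi)\dd\mu^\omega_N .
\]
This is an inequality between finite measures, so it extends to all Borel $F\ge0$.

Under each $\mu_N^\omega$ the variables $X_{n_j}$ have uniformly bounded densities, and $\sum_j\varepsilon_j<\infty$. By Borel--Cantelli, the sets $Q_N$ increase to a set of full $m^\omega$-measure. Multiply the last inequality by $2^N$, let $N\to\infty$, and then let $L\to\infty$. This yields
\[
\int F\dd m^\omega\ge\int F(\psi\circ\phi)R_\psi(\phi)\dd m^\omega .
\]
Apply this with $\psi^{-1}$ in place of $\psi$ and with $F(\psi\circ\cdot)R_\psi$ in place of $F$. By \eqref{eq:cocycle} we get the reverse inequality, and hence \eqref{eq:CV}.

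\smallskip
\emph{Choice of the frequencies.} The functions $2\cdot\one\{X_n\in D_0\}-1$ are bounded and orthonormal in $L^2(\mu)$. Hence $2\nu(X_n\in D_i)\to\nu(\cX)$ as $n\to\infty$, for every finite measure $\nu\ll\mu$ and $i=0,1$.

Put $n_1=1$ and suppose that $n_1,\dots,n_k$ have been chosen. There are finitely many measures $\mu^\omega_{N,k}$ with this $k$, and each is carried by $B$. Choose a compact $K_k\subset B\cap\cX$ of measure greater than $1-2^{-k}$ for all of them. Inductively, we then have
\[
\mu^\omega_{N,k}(K_i)>1-2^{-i}\qquad\text{for all }\omega,\ 1\le i\le k\text{ and }N\le i.
\]
By the preceding paragraph, these finitely many strict inequalities persist for $\mu^\omega_{N,k+1}$ if $n_{k+1}\ge2n_k$ is large enough. This completes the induction. By weak convergence, $\mu_N^\omega(K_i)\ge1-2^{-i}$ for all $i>N$. So every $m^\omega$ is carried by $B$.\qed

\section{Solutions on maps of finite energy}\label{sec:class}

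In this section we prove Theorem~\ref{thm:class}. The formula \eqref{eq:CV} forces $\sqrt{u_\phi}$ to have L\'evy's modulus of continuity. This is just enough to exclude zeros of $u_\phi$, and the problem then reduces to Theorem~\ref{thm:unique}.

\subsection{Regularity of the energy density}

\begin{prp}\label{prop:reg}
Let $m$ be a tame measure on $\cH$ that satisfies \eqref{eq:CV} for all $\psi\in\Diff^\infty$. Then, for $m$-almost every $\phi$, the function $u_\phi$ has a continuous and strictly positive version.
\end{prp}

\begin{proof}
Let $A,V,C$ be one of the triples in the definition of tameness. Choose $\delta\in(0,1]$ such that $V$ contains every $\psi$ with $\psi(0)=0$ and $\operatorname{osc}\log\psi'\le\delta$. Let $g\in C^\infty(\T)$ have $\operatorname{osc}g\le\delta$. Applying \eqref{eq:CV} with $\psi(0)=0$ and $\psi'$ proportional to $e^g$ gives
\begin{equation}\label{eq:expbound}
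\int_A\exp\Big\{\frac1{\sigma^2}\int_\T\big(g''-\tfrac12g'^2\big)u_\phi\Big\}\dd m(\phi)\le m(C)<\infty .
\end{equation}
By mollification and Fatou's lemma, the same bound holds when $g'$ is only Lipschitz.

\smallskip
\emph{Modulus of continuity.} Let $I,I'$ be consecutive dyadic arcs of length $r=2^{-k}$, $k\ge2$, and let $a,b$ be the averages of $u_\phi$ over them. Let $\Lambda$ be the tent function of height one on $I\cup I'$. For an integer $t$ with $0<|t|\le\delta/r$, take $g'=t(\Lambda-r)$. Then $g$ is periodic, $\operatorname{osc}g\le\delta$, and
\[
\int g''u_\phi=t(a-b),\qquad\int g'^2u_\phi\le t^2r\big(a+b+rE(\phi)\big).
\]
By \eqref{eq:expbound} and Markov's inequality, the set of $\phi\in A$ that violate
\begin{equation}\label{eq:ab}
t(a-b)\le\tfrac12t^2r\big(a+b+rE(\phi)\big)+2\sigma^2k
\end{equation}
has measure at most $m(C)e^{-2k}$. For each $k$ there are at most $2\cdot4^k$ choices of $(I,t)$. By Borel--Cantelli, almost every $\phi\in A$ satisfies \eqref{eq:ab} for all large $k$ and all these choices.

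Fix such a $\phi$ and a large $k\ge E(\phi)$. We claim that
\begin{equation}\label{eq:sqrt}
|\sqrt a-\sqrt b|\le K\sqrt{kr},\qquad K=\max\{2/\delta,\,2+2\sigma^2\}.
\end{equation}
This is clear if $a+b\le4kr/\delta^2$. Otherwise, put $t_0=\sqrt{k/(r(a+b))}$. Then $t_0\le\delta/(2r)$, and $t_0\ge1$ because $r(a+b)\le E(\phi)\le k$. Also $rE(\phi)\le a+b$. Taking $t=\pm\lceil t_0\rceil$ in \eqref{eq:ab} gives
\[
|a-b|\le2t_0r(a+b)+2\sigma^2k/t_0=(2+2\sigma^2)\sqrt{kr(a+b)},
\]
and \eqref{eq:sqrt} follows.

Let $u_k$ be the step function of averages of $u_\phi$ over the dyadic arcs of length $2^{-k}$. Each value of $u_{k-1}$ is the mean of two consecutive values of $u_k$. So \eqref{eq:sqrt} gives $\|\sqrt{u_k}-\sqrt{u_{k-1}}\|_\infty\le K\sqrt{k2^{-k}}$ for large $k$. Thus $u_k$ converges uniformly to a version $u$ of $u_\phi$. Summing these bounds and using \eqref{eq:sqrt} again, we get
\begin{equation}\label{eq:levy}
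\big|\sqrt{u(s+r)}-\sqrt{u(s)}\big|\le K'\sqrt{r\log(1/r)}\qquad\text{for all $s$ and all small $r>0$}.
\end{equation}

\smallskip
\emph{Positivity.} If $u_\phi(s)>0$, then some $\tau\in\phi^{-1}(s)$ has $0<|\phi'(\tau)|\le u_\phi(s)$. The area formula therefore gives
\[
\int_{\{u>0\}}\frac{\dd s}{u(s)}\le\int_\T\sum_{\tau\in\phi^{-1}(s),\ \phi'(\tau)\ne0}\frac{\dd s}{|\phi'(\tau)|}\le1 .
\]
Suppose that $u$ has a zero but does not vanish identically. Let $s_0$ be the left endpoint of a component of $\{u>0\}$. By \eqref{eq:levy}, $u(s_0+r)\le K'^2r\log(1/r)$ for small $r$, so the integral on the left diverges. Hence either $u>0$ everywhere or $\phi$ is constant.

On the constant maps we have $R_\psi=1$, so $m$ restricts there to a $\Diff^\infty$-invariant measure on $\T$. If this measure were non-zero, tameness would make it finite on an open arc. By rotation invariance it would be a positive multiple of Lebesgue measure, which is not $\Diff^\infty$-invariant. So the constant maps form a null set.
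\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

For $\chi\in\Diff^1$ and $h\in\cH$ we have $u_{\chi\circ h}\circ\chi=\chi'u_h$. Condition \eqref{eq:balanced} says that $u_h$ is constant. Let $u_\phi$ be continuous and positive. Then $\chi^{-1}\circ\phi$ is balanced if and only if $\chi(0)=\phi(0)$ and $(\chi^{-1})'$ is proportional to $1/u_\phi$, and exactly one $\chi\in\Diff^1$ has these properties.

Thus $(\chi,h)\mapsto\chi\circ h$ is a continuous injection $\Diff^1\times\cB\to\cH$. By the Lusin--Souslin theorem it is a Borel isomorphism onto a Borel set, and by Proposition~\ref{prop:reg} this set carries every tame solution. In these coordinates $\psi$ acts only on $\chi$, and \eqref{eq:balanced} gives
\begin{equation}\label{eq:fibre}
E(\chi\circ h)=E(h)E(\chi),\qquad R_\psi(\chi\circ h)=\exp\Big\{\frac{E(h)}{\sigma^2}\int_\T\Schw_\psi(\chi)\chi'^{\,2}\Big\}.
\end{equation}
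The second expression is the function $R_\psi(\chi)$ for the variance $\sigma^2/E(h)$. The first shows that \eqref{eq:mixture} is compatible with our reduction to $\alpha=0$.

Let $m$ be a tame solution. It is $\sigma$-finite, so $m(\dd\chi,\dd h)=m_h(\dd\chi)\,\nu_0(\dd h)$ with $\nu_0$ finite and each $m_h$ $\sigma$-finite. Fix a countable $\Gamma\subset\Diff^\infty$ that is dense in $\Diff^3$. By \eqref{eq:fibre} and uniqueness of disintegration, almost every $m_h$ satisfies \eqref{eq:CV} with variance $\sigma^2/E(h)$ for all $\psi\in\Gamma$.

For almost every $h$, moreover, $m_h$ is carried by the union of the $h$-sections of the $A_j$, and it is finite on the $h$-section of every $C_j$. If $m_h\ne0$, then the section of some $A_j$ contains a point $\chi$, and so $m_h$ is finite on a neighbourhood of $\chi$. Theorem~\ref{thm:unique} gives $m_h=c(h)\Orb{\sigma^2/E(h)}{0}$, where $c$ is finite and measurable. This is \eqref{eq:mixture} with $\nu=c\,\nu_0$. The $h$-marginal of $m$ is $\sqrt{E(h)/(2\pi\sigma^2)}\,\nu(\dd h)$, which determines $\nu$.

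Conversely, the measure \eqref{eq:mixture} satisfies \eqref{eq:CV} by (B1) and \eqref{eq:fibre}. It is tame: take $A_j=C_j=\Diff^1\circ B_j$, where the Borel sets $B_j$ cover $\cB$, have finite $\nu$-measure, and have bounded energy.

Finally, suppose that $\chi\circ h$ is a homeomorphism with almost everywhere positive derivative. Then so is $h$, and \eqref{eq:balanced} reads $\int f(h)h'^2=E(h)\int f(h)h'$. Since $f\circ h$ ranges over all of $C(\T)$, we get $h'=E(h)$ almost everywhere, so $h$ is the identity. Under the last assumption of the theorem, $\nu$ is therefore a multiple of $\delta_{\mathrm{id}}$.\qed

\section{Markov measures}\label{sec:markov}

In this section we prove Theorem~\ref{thm:markov}. The two triangulations of a quadrilateral give two factorisations of its law. Comparing them determines the law of the diagonals of any polygon given its sides, and Lemma~\ref{lem:clt} then identifies the measure.

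We need two identities, both checked directly from the definition of $\lambda$. If $o$ does not lie in the arc $[s,t]$, then
\begin{equation}\label{eq:W}
W_o^{st}:=\frac{\lambda_{st}}{\lambda_{os}\lambda_{ot}}=\int_s^t\frac{\dd\tau}{\lambda_{o\tau}^2}.
\end{equation}
For cyclically ordered times $t_1,\dots,t_4$, writing $\lambda_{ij}=\lambda_{t_it_j}$, we have the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
\lambda_{13}\lambda_{24}=\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}.
\end{equation}
A primitive of $\lambda_{o\tau}^{-2}$ is an affine function of $\cot\pi(\phi(\tau)-\phi(o))$. So the lambda lengths at rational times separate the points of $\cQ$ and generate its Borel $\sigma$-algebra.

For a polygon with cyclically ordered vertices $t_i$, put $W_i=W_{t_i}^{t_{i+1}t_{i-1}}$. By \eqref{eq:W}, in any triangulation $W_i$ is the sum of the corresponding quantities for the triangles at $t_i$.

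\subsection{The Schwarzian measure is Markov}\label{sec:isMarkov}

Suppose that the lift to $\Diff^1$ of a probability measure on $\cQ$ is quasi-invariant under $\Diff^\infty$. By Lemma~\ref{lem:qi} with $n=3$, its image on $\cJ$ has the same null sets as $\dd z$. The three lambda lengths define a surjective submersion $\cJ\to(0,\infty)^3$, so the measure is non-degenerate. This applies in particular to $\Meas/\mathcal Z(\sigma^2)$.

For the Markov property of this measure we may take $s=0$. Let $z=J\phi$ for the two times $0,t$. In terms of \eqref{eq:MS}, the coordinates of $z$ from Section~\ref{sec:resample} are
\[
\Theta,\qquad\xi(t),\qquad e^{-\xi(t)/2}\int_0^te^{\xi},\qquad e^{-\xi(t)/2}\int_t^1e^{\xi}.
\]
Under $\mu_{\sigma^2}$, the paths $\xi|_{[0,t]}$ and $\xi|_{[t,1]}$ are independent given the first two coordinates. Each of the last two is a function of one of these paths. Hence $\phi|_{[0,t]}$ and $\phi|_{[t,1]}$ are conditionally independent given $z$.

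The group $\PSL$ acts simply transitively on the set of $z$ with a given value of $\lambda_{0t}$. Choosing a continuous section, we identify $z$ with a pair $(M,\lambda_{0t})$ and $\phi$ with $(M,[\phi])$. By (B2), $\Orb{\sigma^2}{\pi}$ becomes $\dd M\otimes\Meas$. Multiply it by a positive function of $M$ to obtain a probability measure. The density of this measure with respect to $\mu_{\sigma^2}$ is a product of functions of $z$, of $\phi|_{[0,t]}$ and of $\phi|_{[t,1]}$. So the two restrictions remain conditionally independent given $(M,\lambda_{0t})$. Since $M$ is independent of $[\phi]$, the Markov property follows.

For $h\in\Diff^1$ we have
\begin{equation}\label{eq:timechange}
\lambda_{st}(\phi\circ h)=\lambda_{h(s)h(t)}(\phi)\big/\sqrt{h'(s)h'(t)} .
\end{equation}
So deterministic time changes preserve both non-degeneracy and the Markov property.

\subsection{Laws of polygons}

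Let $P$ be a non-degenerate Markov probability measure on $\cQ$. Densities of lambda lengths are taken with respect to $\prod\dd\log\lambda$.

\begin{prp}\label{prop:polygon}
There is a continuous function $\kappa\colon\T\to(0,\infty)$, determined by $P$, with the following property. For every triangulated polygon with vertices $t_i$, the lambda lengths of its sides and diagonals have a density of the form
\begin{equation}\label{eq:polygon}
\exp\Big\{-\sum_i\kappa(t_i)W_i\Big\}\prod_ik_i(\lambda_{t_it_{i+1}}),
\end{equation}
with positive measurable functions $k_i$ depending on the polygon.
\end{prp}

\begin{proof}
\emph{Form of the density.} Let $p_{rst}$ and $p_{st}$ be the densities for a triangle and for an edge, and put $f_{rst}=\log p_{rst}-\frac12\log(p_{rs}p_{st}p_{tr})$. Attach triangles one at a time and use the Markov property. This shows that the density for a triangulated polygon is $\prod_{\text{triangles}}p_{rst}/\prod_{\text{diagonals}}p_{st}$. Its logarithm is
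\begin{equation}\label{eq:logdens}
\sum_{\text{triangles}}f_{rst}+\frac12\sum_{\text{sides}}\log p_{st}.
\end{equation}
For a quadrilateral with fixed sides, \eqref{eq:ptolemy} gives $|\dd\log\lambda_{13}|=|\dd\log\lambda_{24}|$. Comparing its two triangulations, we get $f_{123}+f_{134}=f_{124}+f_{234}$ almost everywhere.

This equation is solved in Proposition~\ref{prop:FE}. It shows that $f_{rst}$ is a sum of functions of single edges, minus a linear combination of $W_r^{st}$, $W_s^{tr}$ and $W_t^{rs}$. The coefficients are uniquely determined. The coefficient at $r$ does not change when one of the other two vertices is moved, because the two triangles then lie in a common quadrilateral. So it is a function $\kappa(r)$ of $r$ alone. By the last assertion of Proposition~\ref{prop:FE}, the two single-edge terms attached to a diagonal in \eqref{eq:logdens} add up to a constant. This proves \eqref{eq:polygon} for some $\kappa\colon\T\to\R$.

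\smallskip
\emph{Positivity.} Consider a quadrilateral and write $\kappa_i=\kappa(t_i)$. By \eqref{eq:ptolemy},
\[
\kappa_2W_2+\kappa_4W_4=a\lambda_{13},\qquad\kappa_1W_1+\kappa_3W_3=b/\lambda_{13},
\]
where $a=\kappa_2/(\lambda_{12}\lambda_{23})+\kappa_4/(\lambda_{34}\lambda_{14})$ and $b$ depend only on the sides. Given the sides, the density of $\lambda_{13}$ is proportional to $\exp\{-a\lambda_{13}-b/\lambda_{13}\}$. It is integrable only if $a,b>0$, and this must hold for almost all values of the sides. So $\kappa\ge0$, and $\kappa$ has at most one zero. The conditional density is invariant under $\lambda_{13}\mapsto b/(a\lambda_{13})$, and hence
\begin{equation}\label{eq:law}
\kappa_1W_1+\kappa_3W_3\ \overset{\text{law}}{=}\ \kappa_2W_2+\kappa_4W_4 .
\end{equation}

Suppose that $\kappa_1=0$. Fix $t_3$, and take $t_2=t_1+\delta$ and $t_4=t_1-\delta$. For every $\phi\in\Diff^1$ we have $\delta W_2\to1$, $\delta W_4\to1$ and $W_3/\delta\to2\lambda_{13}^{-2}$ as $\delta\to0$. After division by $\delta$, the left-hand side of \eqref{eq:law} tends to $2\kappa_3\lambda_{13}^{-2}$, while the right-hand side is a deterministic number times $1+o(1)$. This forces $\lambda_{13}$ to be deterministic, contrary to non-degeneracy.

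\smallskip
\emph{Continuity.} Fix $t_2,t_3,t_4$. Let $t_1\to t\in(t_4,t_2)$ along a sequence on which $\kappa(t_1)\to\kappa^*\in[0,\infty]$. The $W_i$ converge pointwise to their values for $t_1=t$. So \eqref{eq:law} shows that $\kappa^*<\infty$, and that $\kappa^*W_1+\kappa_3W_3$ has the same law as $\kappa(t)W_1+\kappa_3W_3$. Since $W_1>0$, this gives $\kappa^*=\kappa(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:markov}}

By \eqref{eq:timechange}, passing to the law of $[\phi\circ h]$ replaces $\kappa$ by $(\kappa\circ h)/h'$. This is constant if $(h^{-1})'$ is proportional to $1/\kappa$. If $P$ is translation invariant, then $\kappa$ is already constant. It therefore suffices to prove that $\kappa\equiv2/\sigma^2$ implies $P=\Meas/\mathcal Z(\sigma^2)$.

Let $[s,t]$ be an arc of length $T$, let $o\notin[s,t]$, and put $\zeta(\tau)=-2\log\lambda_{o\tau}$. Consider the polygon with vertices $o$ and $t_i=s+iT/n$, $0\le i\le n$, triangulated from $o$. Write $\ell_i=\lambda_{t_it_{i+1}}$ and $\eta_i=\zeta(t_{i+1})-\zeta(t_i)$. The three quantities $W$ of the triangle $o,t_i,t_{i+1}$ add up to
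\[
\frac{2\cosh(\eta_i/2)}{\ell_i}+\ell_i\,e^{(\zeta(t_i)+\zeta(t_{i+1}))/2}.
\]
Condition on the sides, that is, on $\ell$, $\zeta(s)$ and $\zeta(t)$. By \eqref{eq:polygon}, the density of $\eta$ on the hyperplane $\{\sum_i\eta_i=\zeta(t)-\zeta(s)\}$ is then proportional to
\[
\exp\Big\{-H-\frac2{\sigma^2}\sum_i\ell_i\,e^{(\zeta(t_i)+\zeta(t_{i+1}))/2}\Big\},
\]
with $H$ as in \eqref{eq:H}.

For every $\phi$ we have $n\ell_i\to T$ uniformly in $i$. The factor multiplying $e^{-H}$ is bounded by one, and its exponent is a Riemann sum. By Lemma~\ref{lem:clt}, the conditional law of the linear interpolation of the $\zeta(t_i)$ therefore converges weakly. The limit is the law of a Brownian bridge from $\zeta(s)$ to $\zeta(t)$ with variance $\sigma^2$, weighted by $\exp\{-2\sigma^{-2}\int_s^te^\zeta\}$ and normalised. The interpolations themselves converge uniformly to $\zeta$. By dominated convergence, this weighted bridge is the conditional law of $\zeta|_{[s,t]}$ given $\zeta(s)$ and $\zeta(t)$.

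It follows from \eqref{eq:W} that the conditional law of $\lambda_{st}$ given $(\lambda_{os},\lambda_{ot})$ is determined by $\sigma^2$ and $T$. Let $P'$ be another non-degenerate Markov measure with the same constant $\kappa$. The ratio $p_{ost}/p'_{ost}$ of the triangle densities then does not depend on $\lambda_{st}$. By symmetry it does not depend on the other two sides either, so it equals $1$. By \eqref{eq:logdens}, all polygons have the same law under $P$ and $P'$. Hence $P=P'$.

It remains to find $\kappa$ for $\Meas/\mathcal Z(\sigma^2)$. It is constant by translation invariance, and the description above shows that $\zeta$ has quadratic variation $2T/\kappa$ on $[s,t]$. On the other hand, $\zeta-\log\phi'$ is $C^1$ on $[s,t]$, so the quadratic variation is $\sigma^2T$. Thus $\kappa=2/\sigma^2$.\qed

\appendix
\section{The functional equation of a quadrilateral}

Let $\mathcal P\subset(0,\infty)^6$ be the hypersurface \eqref{eq:ptolemy}, and write $W_i^{jk}=\lambda_{jk}/(\lambda_{ij}\lambda_{ik})$. Call a function \emph{separated} if it agrees almost everywhere with a sum of measurable functions of single variables $\lambda_{ij}$. On a triangle, the summands are unique up to constants. The three functions $W$ of a triangle are linearly independent modulo separated functions: they are distinct exponentials in the variables $\log\lambda_{ij}$, and each has non-zero mixed differences.

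\begin{prp}\label{prop:FE}
For each triple $\{i,j,k\}\subset\{1,2,3,4\}$, let $f_{ijk}$ be a real measurable function of $(\lambda_{ij},\lambda_{jk},\lambda_{ik})$. Suppose that
\begin{equation}\label{eq:FE}
f_{123}+f_{134}=f_{124}+f_{234}\qquad\text{almost everywhere on }\mathcal P.
\end{equation}
Then there are constants $\kappa_1,\dots,\kappa_4$ such that each function
\[
\tilde f_{ijk}=f_{ijk}+\kappa_iW_i^{jk}+\kappa_jW_j^{ik}+\kappa_kW_k^{ij}
\]
is separated. The $\lambda_{13}$-terms of $\tilde f_{123}$ and $\tilde f_{134}$ add up to a constant, and so do the $\lambda_{24}$-terms of $\tilde f_{124}$ and $\tilde f_{234}$.
\end{prp}

We use two classical facts about measurable functions.
\begin{itemize}
\item[(F1)] If $A(x+y)=B(x)+C(y)$ almost everywhere on $(0,\infty)^2$, then $A,B,C$ agree almost everywhere with affine functions of the same slope.
\item[(F2)] Let $g\colon\R\to\R$ and $n\ge1$. If, for every $s\in\R$, the $n$-th difference of $g$ with step $s$ vanishes almost everywhere, then $g$ agrees almost everywhere with a polynomial \cite{Kuc}.
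\end{itemize}
To see (F1), let $0<a<b$. Choose $K$ such that $\{|B|>K\}$ and $\{|C|>K\}$ each meet $(0,b)$ in measure less than $a/2$. Then $|A|\le2K$ almost everywhere on $[a,b]$. So all three functions are locally essentially bounded, and applying $\partial_x\partial_y$ in the sense of distributions gives $A''=0$.

\begin{proof}[Proof of Proposition~\ref{prop:FE}]
For $t\in\R^4$, the scaling $\lambda_{ij}\mapsto e^{t_i+t_j}\lambda_{ij}$ preserves $\mathcal P$ and the class of separated functions. It multiplies $W_i^{jk}$ by $e^{-2t_i}$. Let $\Delta_t$ be the associated difference operator, and write $\Delta^i_s$ when $t_i=s$ and the other entries vanish.

\smallskip
\emph{Step 1: the constants $\kappa_i$.} Applying $\Delta^1_s$ to \eqref{eq:FE} removes $f_{234}$. Use the coordinates $\lambda_{12},\lambda_{13},\lambda_{14}$, $x=W_1^{23}$, $y=W_1^{34}$ on $\mathcal P$, which range over $(0,\infty)^5$. Since $W_1^{24}=x+y$, we obtain
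\[
A(\lambda_{12},\lambda_{14},x+y)=B(\lambda_{12},\lambda_{13},x)+C(\lambda_{13},\lambda_{14},y),
\]
where $A,B,C$ stand for $\Delta^1_sf_{124}$, $\Delta^1_sf_{123}$, $\Delta^1_sf_{134}$. By (F1), they are affine in the last variable with a common slope. Each of $\lambda_{12},\lambda_{13},\lambda_{14}$ is absent from one of the three functions, so the slope is a constant $c(s)$. The intercepts satisfy $A_0(\lambda_{12},\lambda_{14})=B_0(\lambda_{12},\lambda_{13})+C_0(\lambda_{13},\lambda_{14})$. Freezing the absent variable at a generic value shows that each intercept is separated.

Thus $\Delta^1_sf_{1jk}-c(s)W_1^{jk}$ is separated for all three triangles at the vertex $1$. Since $\Delta^1_s$ and $\Delta^1_{s'}$ commute, we get $c(s)(e^{-2s'}-1)=c(s')(e^{-2s}-1)$. Hence $c(s)=-\kappa_1(e^{-2s}-1)$ for a constant $\kappa_1$. The other $\kappa_i$ are obtained by cyclic symmetry. With this choice, $\Delta_t\tilde f_{ijk}$ is separated for every $t$. By the additivity of $W$, the functions $\tilde f_{ijk}$ again satisfy \eqref{eq:FE}.

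\smallskip
\emph{Step 2: reduction to quadratic terms.} Regard $\tilde f=\tilde f_{ijk}$ as a function of the three variables $X_e=\log\lambda_e$. The scalings act on these by all translations of $\R^3$. Let $D^e_s$ be the difference in $X_e$ with step $s$. For $e\ne e'$, the operator $D^e_sD^{e'}_{s'}$ annihilates separated functions. So $D^e_sD^{e'}_{s'}\tilde f$ is translation invariant, hence almost everywhere constant. This constant is measurable in $(s,s')$ and additive in each argument, so it equals $\beta_{ee'}ss'$.

After subtracting $\sum_{\{e,e'\}}\beta_{ee'}X_eX_{e'}$ from $\tilde f$, all mixed differences vanish. Changing one coordinate at a time from a generic base point then shows that the remainder is separated.

\smallskip
\emph{Step 3: the quadratic terms vanish.} Equation \eqref{eq:FE} for the $\tilde f_{ijk}$ now reads
\begin{equation}\label{eq:poly}
Q(X)+\sum_eg_e(X_e)=0\qquad\text{almost everywhere on }\mathcal P,
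\end{equation}
where $e$ runs over the six edges. Here $Q$ is the sum of the terms $\pm\beta_{ee'}X_eX_{e'}$, and each pair $\{e,e'\}$ comes from at most one triangle.

Fix $e$ and $s$. For each $e'\ne e$ there is a scaling that fixes $X_{e'}$ and shifts $X_e$ by $s$. The product of these five difference operators annihilates $Q$ and every $g_{e'}$ with $e'\neq e$. So the fifth difference of $g_e$ vanishes, and $g_e$ is a polynomial by (F2).

In suitable linear coordinates $(v,v',\dots)$ for $X\in\R^6$, the hypersurface $\mathcal P$ is $\{v'=\log(1+e^v)\}\times\R^4$. Since $\log(1+e^v)$ is not algebraic, the polynomial in \eqref{eq:poly} vanishes identically. Hence all $\beta_{ee'}$ are zero and all $g_e$ are constant. The first fact says that the $\tilde f_{ijk}$ are separated. The second, for $e=13$ and $e=24$, is the last assertion.
\end{proof}

\end{document}
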